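# Stein quotients of complex Ol'shanskiĭ semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a complex Ol'shanskiĭ semigroup of a Hermitian Lie group $G$ with finite centre, and let $\Gamma\subset G$ be any discrete subgroup. We prove that $\Gamma\backslash S$ is Stein if and only if $\Gamma\backslash G/K$ is Stein. For general $G$, we remove the cocompactness hypothesis from the theorem of Achab, Betten and Krötz on bounded holomorphic functions, and we decide when $\Gamma\backslash S$ is Stein for cocompact $\Gamma$.

## 1. Introduction

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. Let $W\subset\mathfrak g$ be a non-empty, open, pointed, $\mathrm{Ad}(G)$-invariant convex cone of elliptic elements. Write $S=G\,\mathrm{Exp}(iW)$ and $\overline S=G\,\mathrm{Exp}(i\overline W)$ for the open and closed complex Ol'shanskiĭ semigroups. Throughout, $\Gamma\subset G$ is a discrete subgroup, possibly with torsion.

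### Previous results

Neeb [N1] proved that $S$ is Stein.

Achab, Betten and Krötz [ABK], assuming that $\mathrm{Ad}(G)$ is closed, proved that holomorphic functions separate the points of $\Gamma\backslash S$. For **cocompact** $\Gamma$ they proved that bounded ones do, and constructed functions vanishing at infinity (their Theorems A and C). Krötz and Otto [KO] proved vanishing at infinity for analytically continued cusp forms on simple groups. In [ABK] it is also shown that $\Gamma\backslash S$ is Stein for $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$ (Theorem D), and it is conjectured that $\Gamma\backslash S$ is always Stein.

The best subsequent results on this conjecture that I know are due to Miebach [Mi]. He considered a simple linear Hermitian group and the compression semigroup of $G/K$, and proved:

* If $\Gamma$ acts freely on $G/K$ and $\Gamma\backslash G/K$ is Stein, then $\Gamma\backslash S$ is Stein.
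* If $G=\mathrm{SL}_2(\mathbb R)$ and $\Gamma$ is cocompact, then $\Gamma\backslash S$ is not Stein. So the conjecture is false.

This leaves open whether his sufficient condition is necessary when $\dim_{\mathbb C}G/K>1$.

### New results

**Theorem 1.** *Let $G=ZG'$, where $Z$ is a compact central torus, possibly trivial, and $G'$ is connected semisimple with finite centre. Let $K$ be a maximal compact subgroup. Give $X=G/K$ the invariant complex structure determined by $W$ (see §3), and put $n=\dim_{\mathbb C}X$. For every discrete $\Gamma\subset G$ the following are equivalent:*

* *(a) $\Gamma\backslash S$ is a Stein manifold;*
* *(b) $H^q(\Gamma\backslash S,\mathcal O)=0$ for $1\le q\le n$;*
* *(c) $\Gamma\backslash X$ is a Stein space.*

The main point is that (a) implies (c). This is not formal, since a Stein manifold can fibre over a compact one, as a complex semisimple group does over its flag manifolds. The implication (c)$\Rightarrow$(a) extends Miebach's theorem to all cones and to groups with torsion.

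**Corollary 2.** *Let $G$ be as in Theorem 1.*

1. *If $\Gamma\backslash S$ is Stein, then $H^q(\Gamma,\mathbb C)=0$ for $q>n$.*
2. *Let $G$ be semisimple without compact factors, and let $\Gamma$ be an irreducible lattice. Then $\Gamma\backslash S$ is Stein if and only if $\mathfrak g\cong\mathfrak{sl}_2(\mathbb R)$ and $\Gamma$ is not cocompact.*

By part 1, the conjecture fails even for nilpotent $\Gamma$: take a lattice in the $(2n-1)$-dimensional Heisenberg subgroup of $\mathrm{SU}(n,1)$, with $n\ge2$.

In the next two theorems $G$ need not be reductive. Let $\mathcal A_\Gamma$ be the algebra of continuous functions on $\Gamma\backslash\overline S$ that vanish at infinity and are holomorphic and integrable on $\Gamma\backslash S$. Integrability refers to the invariant measure of Lemma 5.

**Theorem 3.** *Suppose that bounded holomorphic functions separate the points of $S$. Then, for **every** discrete $\Gamma\subset G$, the algebra $\mathcal A_\Gamma$ separates the points of $\Gamma\backslash\overline S$. It also realizes arbitrary finite-order jets at any finite set of points of $\Gamma\backslash S$. In particular, the Carathéodory pseudodistance of $\Gamma\backslash S$ is a distance.*

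The hypothesis is necessary, as $\Gamma=\{1\}$ shows. It holds in the setting of [ABK], by Neeb's Gelfand–Raikov theorem ([N2, Thm. XI.5.1]; see [ABK, Remark 4.8]). So Theorem 3 strengthens Theorem A of [ABK] and removes its cocompactness assumption.

**Theorem 4.** *Let $G$ be arbitrary and $\Gamma$ cocompact. Then $\Gamma\backslash S$ is Stein if and only if the Levi factor of $\mathfrak g$ is compact (possibly zero).*

Here "if" follows quickly from a theorem of Loeb [Lo], and "only if" extends Miebach's counterexample to every group with non-compact Levi factor.

I do not obtain a Stein criterion for non-cocompact $\Gamma$ outside the setting of Theorem 1. Remark 12 shows that Theorem 1 becomes false if $Z$ is allowed to be non-compact.

### Method for Theorem 1

We show that the extremal projector of Asherova, Smirnov and Tolstoy, a formal series of differential operators, converges on a suitable space of holomorphic functions. It splits every non-positive power of the canonical sheaf of $\Gamma\backslash X$ off the direct image of $\mathcal O_{\Gamma\backslash S}$. So (b) makes all these powers acyclic. Proving vanishing by a splitting that is only $\mathbb C$-linear is an idea of Beilinson and Bernstein [BeB]. A Koszul complex of automorphic forms then turns this vanishing into holomorphic functions on $\Gamma\backslash X$.

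## 2. Two general lemmas

We recall the construction of $\overline S$ from [ABK, §1] and [N2, Ch. XI]. Let $\widetilde G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$. Then $\overline S_1=\langle\exp\mathfrak g\rangle\exp(i\overline W)$ is a closed subsemigroup of it. Both $\overline S_1$ and $\overline S$ are quotients of one simply connected semigroup by discrete central groups of units. The polar map $G\times\overline W\to\overline S$ is a homeomorphism, and $S$ is a connected open ideal of $\overline S$.

**Lemma 5.**

1. *Left and right translations of $\overline S$ are injective. For compact $C,C'\subset\overline S$, the sets $\{s:Cs\cap C'\ne\emptyset\}$ and $\{s:sC\cap C'\neq\emptyset\}$ are compact.*
2. *These translations map $S$ biholomorphically onto open subsets of $S$. They preserve a nowhere vanishing holomorphic volume form $\omega$, and hence the measure $\mu=|\omega\wedge\overline\omega|$.*

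*Proof.* Part 1 follows from this property and its mirror image: if $(u_j)$ and $(u_js_j)$ converge, then $(s_j)$ converges.

The property holds in $\overline S_1$, which is closed in a group. In the universal cover we can therefore write $s_j=z_js_j'$, with $(s_j')$ convergent and $z_j$ in the central deck group. Both $(u_js_j')$ and $(z_ju_js_j')$ converge, so $z_j$ is eventually constant. To pass down to $\overline S$, lift $(u_j)$ to a convergent sequence and then lift $(s_j)$ so that the products converge.

For part 2, the linear form $\operatorname{tr}\operatorname{ad}$ vanishes on the open set $W$, so $\mathfrak g$ is unimodular. Take for $\omega$ the form induced by a bi-invariant holomorphic volume form of $\widetilde G_{\mathbb C}$. Locally, our translations are translations of that group. ∎

The following reduction is the one used in [Mi].

**Lemma 6.** *Suppose $S$ is embedded $\Gamma$-equivariantly as an open subset of a complex manifold $N$ on which $\Gamma$ acts freely, properly and holomorphically. If $\Gamma\backslash N$ is Stein, then so is $\Gamma\backslash S$.*

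*Proof.* A small ball $V\subset N$ embeds in $\Gamma\backslash N$. It meets $\Gamma\backslash S$ in a copy of $V\cap S$, which is Stein by [N1]. A locally Stein open subset of a Stein manifold is Stein [DG]. ∎

## 3. The semigroup inside a parabolic bundle

In §§3–5, $G$ is as in Theorem 1. Cartan's Theorem B gives (a)$\Rightarrow$(b). We shall prove (b)$\Rightarrow$(c)$\Rightarrow$(a).

Let $F$ be the finite centre of $G'$. The map $\Gamma\backslash S\to\Gamma F\backslash S$ is a finite Galois covering. One of these manifolds is Stein exactly when the other is, and (b) passes to the quotient. So we may divide by $F$ and assume
$$G=Z\times\mathrm{Inn}(\mathfrak g')\subset G_{\mathbb C}=Z_{\mathbb C}\times\mathrm{Inn}(\mathfrak g'_{\mathbb C}).$$
Then $S$ is the open subset $G\exp(iW)$ of $G_{\mathbb C}$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. We have
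$$\operatorname{ad}A\text{ is invertible on }\mathfrak p\text{ for every }A\in W\cap\mathfrak k.\tag{1}$$
Indeed, if $A$ commuted with some $0\ne P\in\mathfrak p$, then for small $\varepsilon>0$ the element $A+\varepsilon P\in W$ would not be elliptic.

Averaging over $K$ shows that $W$ meets the centre of $\mathfrak k$. The intersection is a relatively open cone, so it contains an element $A_0$ with $\exp(2\pi A_0)=1$. By (1), all non-compact simple factors of $\mathfrak g$ are Hermitian. Define a central homomorphism
$$h:\mathbb C^*\to K_{\mathbb C},\qquad h(e^{i\zeta})=\exp(\zeta A_0).$$
Then $h(t)\in K$ for $|t|=1$, and $h(t)\in S$ for $0<|t|<1$.

Let $\mathfrak p^+$ and $\mathfrak p^-$ be the sums of the positive and of the negative weight spaces of $\mathrm{Ad}\circ h$. Put $Q=K_{\mathbb C}\exp\mathfrak p^-$, a parabolic subgroup. We give $X$ the complex structure of the open orbit $G\cdot o\subset G_{\mathbb C}/Q$, where $o=eQ$. In the Harish-Chandra realization, $X=\exp(D)\cdot o$ for a bounded convex $K$-invariant domain $D\subset\mathfrak p^+$. Set
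$$\Omega=GQ=\exp(D)Q\cong D\times Q,\qquad \pi:\Omega\to X,\quad g\mapsto g\cdot o.$$
Fix a maximal torus $T\subset K$, with Lie algebra $\mathfrak t$. It contains $h(S^1)$, and by (1), $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g$.

**Lemma 7.** *We have $S\subset\Omega$. For each $g\in\Omega$, the set $I_g=\{t\in\mathbb C^*:gh(t)\in S\}$ has the form $\{0<|t|<r\}$ with $0<r\le\infty$.*

*Proof.* Every element of $W$ is conjugate to some $A\in W\cap\mathfrak t$. By (1) and the convexity of $W\cap\mathfrak t$, the eigenvalues of $\operatorname{ad}A$ on $\mathfrak p^+$ lie in $i\mathbb R_{>0}$, as those of $\operatorname{ad}A_0$ do. For $z\in D$, the map $\zeta\mapsto e^{\zeta\operatorname{ad}A}z$ is therefore bounded on the upper half-plane. It sends $\mathbb R$ into $\mathrm{Ad}(K)z$. By the Poisson formula, its value at $i$ lies in the convex hull of this orbit, hence in $D$. So $\exp(iA)X\subset X$. It follows that $SX\subset X$, and thus $S\subset\Omega$.

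The set $I_g$ is open and stable under multiplication by $\{0<|t|\le1\}$. It remains to show that it is non-empty. Write $g=g_0\exp(iA')p$ with $g_0\in G$, $A'\in\mathfrak k$ and $p\in\exp\mathfrak p^-$. For real $t>0$,
$$gh(t)=g_0\cdot\exp\bigl(i(A'-\log(2t)A_0)\bigr)\cdot\bigl(h(\tfrac12)\,h(t)^{-1}p\,h(t)\bigr).$$
For small $t$ we have $A'-\log(2t)A_0\in W$. As $t\to0$, the last factor tends to $h(\frac12)\in S$. So $gh(t)\in S$ for small $t$. ∎

## 4. The splitting

For open $U\subset X$, put $\Omega_U=\pi^{-1}(U)$ and $S_U=S\cap\Omega_U$. Let $L$ be the canonical bundle of $X$. Let $\chi(q)$ be the determinant of $\mathrm{Ad}(q)$ on $\mathfrak g_{\mathbb C}/\mathfrak q$. Then
$$H^0(U,L^k)=\{f\in\mathcal O(\Omega_U): f(gq)=\chi(q)^kf(g)\text{ for all }q\in Q\}.$$

**Proposition 8.** *For each integer $m\ge0$, the restriction maps $H^0(U,L^{-m})\to\mathcal O(S_U)$ have $\mathbb C$-linear left inverses that commute with shrinking $U$ and with the left action of $G$.*

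Choose a Borel subgroup $B$ with $T_{\mathbb C}\subset B\subset Q$, and let $\mathfrak n$ be the Lie algebra of its unipotent radical. We call the roots of $\mathfrak n$ positive, so the roots of $\mathfrak p^-$ are positive. Let $\rho$ be half the sum of the positive roots. For $\alpha>0$ choose an $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,e_{-\alpha})$. We use the following algebraic result.

**The extremal projector** ([AST]; see [To, §4]). *There is an ordering $\alpha_1,\dots,\alpha_l$ of the positive roots with the following property. For a dominant integral weight $\lambda$, put $c_\alpha=(\lambda+\rho)(\alpha^\vee)\ge1$ and*
$$\Pi_\alpha=\sum_{k\ge0}\frac{(-1)^k}{k!\,(c_\alpha+1)\cdots(c_\alpha+k)}\,e_{-\alpha}^ke_\alpha^k,\qquad \Pi=\Pi_{\alpha_1}\cdots\Pi_{\alpha_l}.\tag{2}$$
*If $v$ is a vector of weight $\lambda$ in a $\mathfrak g_{\mathbb C}$-module and $\dim\mathcal U(\mathfrak n)v<\infty$, then $\Pi v$ is a finite sum and $\mathfrak n\,\Pi v=0$.*

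This is the formal identity $e_\alpha\Pi=0$ of these references, applied to each simple ideal and evaluated at $\lambda$, where no denominator vanishes.

*Proof of Proposition 8.* Let $\lambda$ be the weight of $\chi^{-m}$. It is dominant, because it is the weight of the $B$-stable line $(\bigwedge^n\mathfrak p^-)^{\otimes m}$ in $(\bigwedge^n\mathfrak g_{\mathbb C})^{\otimes m}$. Let $\mathfrak g_{\mathbb C}$ act on $\mathcal O(\Omega_U)$ by left-invariant vector fields. The $\lambda$-weight space is the Fréchet space
$$\mathcal O(\Omega_U)_\lambda=\{f: f(g\tau)=\chi(\tau)^{-m}f(g)\text{ for all }\tau\in T_{\mathbb C}\}.$$

*Step 1: extension from $S_U$ to $\Omega_U$.* For $f\in\mathcal O(S_U)$ put
$$f_\lambda(s)=\int_T\chi(\tau)^mf(s\tau)\,d\tau ,$$
using normalized Haar measure. For $g\in\Omega_U$, the function $t\mapsto\chi(h(t))^mf_\lambda(gh(t))$ is holomorphic on $I_g$ and constant on circles. By Lemma 7 it is constant. Call its value $Ef(g)$.

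Locally in $g$ one can use a fixed $t$, so $Ef$ is holomorphic. It has weight $\lambda$ under $T$, hence under $T_{\mathbb C}$. This defines $E:\mathcal O(S_U)\to\mathcal O(\Omega_U)_\lambda$. If $f\in H^0(U,L^{-m})$, then $E(f|_{S_U})=f$.

*Step 2: each $\Pi_\alpha$ is a continuous operator on $\mathcal O(\Omega_U)_\lambda$.* We have
$$(e_{-\alpha}^ke_\alpha^kf)(g)=\partial_u^k\partial_v^k\,f\bigl(g\exp(ue_{-\alpha})\exp(ve_\alpha)\bigr)\Big|_{u=v=0}.$$
Let $C\subset\Omega_U$ be compact. Choose $\varepsilon>0$ with $C\exp(ue_{-\alpha})\subset\Omega_U$ for $|u|\le\varepsilon$. Since $\Omega_UQ=\Omega_U$ and $e_\alpha\in\mathfrak q$, there is no restriction on $v$. So
$$C'=\{g\exp(ue_{-\alpha})\exp(ve_\alpha):g\in C,\ |u|\le\varepsilon,\ |v|\le2/\varepsilon\}$$
is a compact subset of $\Omega_U$. Cauchy's inequalities give
$$\sup_C|e_{-\alpha}^ke_\alpha^kf|\le(k!)^2\,2^{-k}\sup_{C'}|f|.$$
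The $k$-th denominator in (2) is at least $(k!)^2$. Hence the series $\Pi_\alpha f$ converges uniformly on $C$, and $\sup_C|\Pi_\alpha f|\le2\sup_{C'}|f|$. Each of its terms has weight $\lambda$.

*Step 3: $\Pi$ projects onto $H^0(U,L^{-m})$.* We have $\Omega_U\cong U\times Q$, and $Q$ is an affine algebraic group. So $\mathcal O(U)\otimes\mathbb C[Q]$ is dense in $\mathcal O(\Omega_U)$. Each of its elements generates a finite-dimensional module under right translation by $Q$. Averaging over $T$ shows that such $Q$-finite vectors are dense in $\mathcal O(\Omega_U)_\lambda$.

For these vectors $\mathfrak n\,\Pi f=0$. By Step 2 the same holds for all $f\in\mathcal O(\Omega_U)_\lambda$. Therefore, for fixed $g$, the function $q\mapsto\chi(q)^m(\Pi f)(gq)$ descends to the compact connected manifold $Q/B$, and is constant. So $\Pi f\in H^0(U,L^{-m})$. If $f\in H^0(U,L^{-m})$, then $e_\alpha f=0$ for all $\alpha>0$, and $\Pi f=f$.

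The required left inverse is $\Pi E$. It is built from right translations and their derivatives, so it commutes with shrinking $U$ and with left translation by $G$. ∎

Put $M=\Gamma\backslash S$ and $Y=\Gamma\backslash X$, and let $\varpi:X\to Y$ be the quotient map. The action on $X$ is proper, so the stabilizers $\Gamma_x$ are finite and $Y$ is a normal complex space [Ca].

For a $\Gamma$-equivariant sheaf $\mathcal F$ of complex vector spaces on $X$, let $\mathcal F^\Gamma$ be the sheaf $V\mapsto\mathcal F(\varpi^{-1}V)^\Gamma$ on $Y$. Its stalk at $\varpi(x)$ is $\mathcal F_x^{\Gamma_x}$. So $\mathcal F\mapsto\mathcal F^\Gamma$ is exact. It also preserves coherence, being locally a direct summand of a finite direct image. Put $\mathcal L_k=\mathcal O(L^k)^\Gamma$, so that $\mathcal L_0=\mathcal O_Y$.

**Proposition 9.** *For all $m,q\ge0$, the space $H^q(Y,\mathcal L_{-m})$ is a direct summand of $H^q(M,\mathcal O)$. In particular, (b) implies*
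$$H^q(Y,\mathcal L_{-m})=0\qquad\text{for all }q\ge1,\ m\ge0.\tag{3}$$

*Proof.* Let $\bar\pi:M\to Y$ be induced by $\pi$. By Proposition 8, $\mathcal L_{-m}$ is a direct summand of $\bar\pi_*\mathcal O_M$ as a sheaf of vector spaces.

Each point $\varpi(x)$ has arbitrarily small neighbourhoods $\Gamma_x\backslash U$ with $U$ Stein. Their preimages $\Gamma_x\backslash S_U$ are Stein, because $S_U$ is the intersection of the Stein open sets $S$ and $\Omega_U$. So the higher direct images of $\mathcal O_M$ vanish, and $H^q(Y,\bar\pi_*\mathcal O_M)=H^q(M,\mathcal O)$. This proves the first assertion, and (3) for $q\le n$.

For $q>n$, use that the $\Gamma$-invariant Dolbeault complex is a fine resolution of $\mathcal L_{-m}$ of length $n$. ∎

## 5. Proof of Theorem 1

### (b) implies (c)

We may assume $n\ge1$. The first lemma is classical (cf. [Ca]).

**Lemma 10.** *Let $x_1,\dots,x_r\in X$ be pairwise $\Gamma$-inequivalent. For some $m\ge2$, the evaluation map $H^0(X,L^m)^\Gamma\to\bigoplus_jL^m_{x_j}$ is onto.*

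*Proof.* Identify $X$ with $D$, trivialize $L$ by the Euclidean holomorphic volume form, and let $J_\gamma$ be the Jacobian determinant of $\gamma$. Since $D$ is bounded, $\sum_\gamma|J_\gamma|^2$ converges locally uniformly. So for a polynomial $P$ and $m\geq 2$, the series $\theta_m=\sum_\gamma(P\circ\gamma)J_\gamma^m$ is an invariant section of $L^m$.

The set $\{\gamma x_j:|J_\gamma(x_j)|\ge\frac12\}$ is finite. Given $c_1,\dots,c_r\in\mathbb C$, choose $P$ equal to $c_j/|\Gamma_{x_j}|$ at $x_j$ and zero at the other points of this set. Let $m\to\infty$ through common multiples of the orders $|\Gamma_{x_j}|$. Then $\theta_m(x_j)\to c_j$. Apply this to a basis of $\mathbb C^r$. ∎

We shall use the Noether property of analytic sets: on a compact set, the common zeros of any family of holomorphic functions are those of a finite subfamily.

**Lemma 11.** *If (3) holds, then $\mathcal O(Y)$ separates the points of $Y$.*

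*Proof.* Let $y_1=\varpi(x_1)$ and $y_2=\varpi(x_2)$ be distinct. Consider all invariant sections of positive powers of $L$ that vanish at $x_1$ and $x_2$. By Lemma 10, their common zero set is $\Gamma x_1\cup\Gamma x_2$. By the Noether property, we can choose finitely many of them, $\sigma_i\in H^0(X,L^{m_i})^\Gamma$, whose common zero set $V\subset Y$ has $y_1$ and $y_2$ as isolated points. We need no information on the rest of $V$.

Form the Koszul complex of $(\sigma_i):\bigoplus_iL^{-m_i}\to\mathcal O_X$ and take $\Gamma$-invariants. This gives a bounded complex $\mathcal K^\bullet$ on $Y$, in degrees $\le0$, with $\mathcal K^0=\mathcal O_Y$. It is exact outside $V$. Each term is a finite sum of sheaves $\mathcal L_{-m}$ with $m\ge0$, so it is acyclic by (3). Hence hypercohomology is computed by global sections, and
$$\mathcal O(Y)\longrightarrow\mathbb H^0(Y,\mathcal K^\bullet)\quad\text{is onto.}$$

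Let $\iota:V\to Y$ be the inclusion. The map $\mathcal K^\bullet\to\iota_*\iota^{-1}\mathcal K^\bullet$ is a quasi-isomorphism, as one sees on stalks. Also, $V$ is the disjoint union of the closed sets $\{y_1\}$, $\{y_2\}$ and $V\setminus\{y_1,y_2\}$. Therefore the natural map
$$\mathbb H^0(Y,\mathcal K^\bullet)\longrightarrow H^0(\mathcal K^\bullet_{y_1})\oplus H^0(\mathcal K^\bullet_{y_2})$$
is the projection onto a direct summand.

All $\sigma_i$ vanish at $x_j$, so $H^0(\mathcal K^\bullet_{y_j})$ is the quotient of $\mathcal O_{Y,y_j}$ by a proper ideal. It thus maps onto $\mathbb C$ by evaluation. Composing these surjections shows that $f\mapsto(f(y_1),f(y_2))$ maps $\mathcal O(Y)$ onto $\mathbb C^2$. ∎

A complex space is *holomorphically spreadable* if each of its points is isolated in a fibre of some holomorphic map to a space $\mathbb C^N$. We use the following criterion of Vâjâitu [Va], which extends results of Laufer, Siu and Simha:

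> A finite-dimensional, holomorphically spreadable complex space $Y$ with $\dim H^q(Y,\mathcal O)<\infty$ for all $q\ge1$ is Stein.

Assume (b). Then (3) holds. By Lemma 11 and the Noether property, $Y$ is holomorphically spreadable. By (3) with $m=0$, the sheaf $\mathcal O_Y$ is acyclic. So $Y$ is Stein.

### (c) implies (a)

Let $Y$ be Stein. By Lemmas 6 and 7, it suffices to show that $\Gamma\backslash\Omega$ is Stein. The fibres of $\Gamma\backslash\Omega\to Y$ are finite quotients of $Q$, hence Stein. So $\Gamma\backslash\Omega$ has no compact analytic subsets of positive dimension. It remains to prove that it is holomorphically convex.

Let $R\subset\mathbb C[Q]$ be a finite-dimensional subspace stable under left translations. Say that $f\in\mathcal O(\Omega_U)$ has *type $R$* if $q\mapsto f(gq)$ lies in $R$ for every $g$. These functions are the sections of the $G$-equivariant vector bundle $\Omega\times_QR$. So the $\Gamma$-invariant ones form a coherent sheaf $\mathcal E_R$ on $Y$. The functions on $\Omega$ having some type $R$ form a $G$-stable algebra.

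Let $(\Gamma g_j)$ be a sequence without accumulation points in $\Gamma\backslash\Omega$. We must find a holomorphic function that is unbounded on it. If its image in $Y$ has no accumulation point, a function on $Y$ will do. Otherwise, passing to a subsequence and changing representatives, we have
$$g_j=(x_j,q_j)\in D\times Q,\qquad x_j\to x\in D,\qquad q_j\to\infty .$$
Choose $u\in\mathbb C[Q]$ unbounded on $(q_j)$, and regard it as a function on $D\times Q$. Some elementary symmetric function $f$ of the finitely many functions $u\circ\gamma$, $\gamma\in\Gamma_x$, is unbounded on $(g_j)$.

This $f$ is $\Gamma_x$-invariant and has some type $R$, so it defines a germ of $\mathcal E_R$ at $\varpi(x)$. By Cartan's Theorem A, this germ is a finite sum $\sum a_iF_i$ with $a_i\in\mathcal O_{Y,\varpi(x)}$ and $F_i\in H^0(Y,\mathcal E_R)\subset\mathcal O(\Gamma\backslash\Omega)$. The $a_i$ are bounded near $\varpi(x)$, so some $F_i$ is unbounded on the sequence. Theorem 1 is proved. ∎

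### Proof of Corollary 2

1. Since $X$ is contractible and the action is proper, $H^q(\Gamma,\mathbb C)=H^q(Y,\mathbb C)$. The invariant holomorphic de Rham complex is a resolution of $\mathbb C_Y$ of length $n$ by coherent sheaves. By Theorem 1, $Y$ is Stein, so these sheaves are acyclic.

2. If $n=1$, then $Y$ is a Riemann surface, which is Stein exactly when it is non-compact. Let $n\ge2$. Passing to a finite branched cover of $Y$, we may assume that $G$ is adjoint and $\Gamma$ is torsion-free. Then $Y$ is the complement of a possibly empty analytic set of codimension at least $2$ in a normal compact space. This follows from Margulis arithmeticity [Ma] and [BaB] in real rank at least $2$, and from [SY] in rank one. Hence $\mathcal O(Y)=\mathbb C$, and Theorem 1 applies. ∎

**Remark 12.** Compactness of $Z$ cannot be dropped from Theorem 1. Let $\Gamma_0\subset G_0=\mathrm{PSU}(1,1)$ uniformize a compact Riemann surface of genus $r\geq 2$. Let $\Gamma\subset G_0\times\mathbb R^{2r}$ be the graph of the abelianization map $\Gamma_0\to\mathbb Z^{2r}$, and let $W$ be the product of a light cone and an orthant.

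Let $\beta:\mathbb D\to\mathbb C^r$ lift the Abel–Jacobi embedding, and let $P$ be the period matrix. The map
$$(z,w)\mapsto\bigl(\beta(z)-Pw,\ e^{2\pi iw_1},\dots,e^{2\pi iw_{2r}}\bigr)$$
embeds $\Gamma\backslash(\mathbb D\times\mathbb C^{2r})$ as a closed submanifold of $\mathbb C^r\times(\mathbb C^*)^{2r}$. With $\Omega$ and $Q$ defined for $G_0$, the principal $Q$-bundle $\Gamma\backslash(\Omega\times\mathbb C^{2r})$ over this Stein manifold is Stein [MM]. By Lemma 6, $\Gamma\backslash S$ is Stein, although $\Gamma_0\backslash\mathbb D$ is compact.

## 6. Proof of Theorem 3

Now $G$ is arbitrary. Let $H^\infty$ be the algebra of bounded holomorphic functions on $S$, and put $d=\dim_{\mathbb C}S$. Every orbit $Gs$ is totally real of dimension $d$, so it is a set of uniqueness for $\mathcal O(S)$. Consequently:

(U) *A non-zero left $G$-invariant subspace of $\mathcal O(S)$ has no common zero.*

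**Step 1: $H^\infty$ realizes all finite-order jets on finite sets.** Take $r$ maximal such that $db_1\wedge\dots\wedge db_r\not\equiv0$ for some $b_i\in H^\infty$. Near a point where this form is non-zero, every element of $H^\infty$ is locally constant on the fibres of $(b_1,\dots,b_r)$. Since $H^\infty$ separates points, $r=d$.

Apply (U) to the span of all the functions $db_1\wedge\dots\wedge db_d/\omega$. It shows that $H^\infty$ provides local coordinates at every point. So for any finite set there is a bounded holomorphic map $S\to\mathbb C^N$ that is injective on the set and immersive at its points. Composing it with polynomials gives all jets.

**Step 2: there is a non-zero integrable holomorphic function on $S$.** Choose countably many $b_j\in H^\infty$ with $|b_j|\le1$ that provide local coordinates everywhere. Arrange that $b_1,\dots,b_d$ are coordinates centred at a point $s_0$. Put
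$$\varphi=\sum_j2^{-j}|b_j|^2+d\log\sum_{j\le d}|b_j|^2 .$$
The first summand is smooth and strictly plurisubharmonic, the second is plurisubharmonic, and $\varphi$ is bounded above.

Let $\eta$ be a cut-off function supported in the coordinate chart and equal to $1$ near $s_0$. The $(d,1)$-form $\bar\partial\eta\wedge\omega$ is $\bar\partial$-closed and has compact support, on which $\varphi$ is bounded. Since $S$ is Stein, Hörmander's $L^2$ theorem for $(d,1)$-forms [De] gives a function $u$ with
$$\bar\partial u=\bar\partial\eta,\qquad\int_S|u|^2e^{-\varphi}d\mu<\infty .$$
Then $u\in L^2(\mu)$, and $u(s_0)=0$ because $e^{-\varphi}$ is not integrable near $s_0$. The function $(\eta-u)^2$ is as required.

**Step 3: Poincaré series.** We adapt Godement's boundedness argument (cf. [Bo]). Fix $a\in S$. For $f\in\mathcal O(S)\cap L^1(\mu)$ put
$$\Theta f(s)=\sum_{\gamma\in\Gamma}f(a\gamma s),\qquad s\in\overline S .$$
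We claim that $\Theta f\in\mathcal A_\Gamma$.

Choose a compact neighbourhood $U\subset S$ of $a$ whose **right** translates $U\gamma$, $\gamma\in\Gamma$, are pairwise disjoint. There is a constant $c_0$ with $|F(a)|\le c_0\int_U|F|\,d\mu$ for all $F\in\mathcal O(S)$. Apply this to $F(u)=f(u\gamma s)$. By Lemma 5,
$$|f(a\gamma s)|\le c_0\int_{U\gamma s}|f|\,d\mu ,$$
and for fixed $s$ the sets $U\gamma s$ are pairwise disjoint. Hence
$$\sum_\gamma|f(a\gamma s)|\le c_0\|f\|_1\qquad\text{for all }s\in\overline S.\tag{4}$$

Given $\varepsilon>0$, choose a compact $C\subset S$ with $\int_{S\setminus C}|f|\,d\mu<\varepsilon$. The set $C'=\{s\in\overline S:Us\cap C\ne\emptyset\}$ is compact by Lemma 5. The same estimate gives
$$\sum_{\gamma:\ \gamma s\notin C'}|f(a\gamma s)|\le c_0\varepsilon\qquad\text{for all }s\in\overline S .$$
So the series converges absolutely and uniformly on compact subsets of $\overline S$, and $|\Theta f|\le c_0\varepsilon$ outside $\Gamma C'$. Finally,
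$$\int_{\Gamma\backslash S}|\Theta f|\,d\mu\le\int_S|f(as)|\,d\mu(s)\le\|f\|_1.$$
This proves the claim.

**Step 4: interpolation.** We use Siegel's device of taking high powers, as in [ABK]. The space $\mathcal I=H^\infty\cap L^1(\mu)$ is a left $G$-invariant ideal of $H^\infty$. It is non-zero: by (4) it contains $s\mapsto f(as)$ for the function $f$ of Step 2. By (U), it contains a function with no zero on any given finite set. By Step 1, it therefore realizes all finite-order jets on finite sets.

Let $s_1,\dots,s_r\in S$ be pairwise $\Gamma$-inequivalent, with compact neighbourhoods $V_j\subset S$, and prescribe $k$-jets at these points. The points $a\gamma s_j$ are pairwise distinct. Choose $b\in\mathcal I$ whose $k$-jet at each $as_j$ is that of the constant $1$. By Step 3, the set
$$\Lambda=\Bigl\{(\gamma,j):\sup_{s\in V_j}|b(a\gamma s)|\ge\tfrac12\Bigr\}$$
is finite. Choose $c\in H^\infty$ such that

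* $s\mapsto c(as)$ has the prescribed $k$-jet at each $s_j$;
* $c$ has zero $k$-jet at $a\gamma s_j$ whenever $(\gamma,j)\in\Lambda$ and $\gamma\ne1$.

In $\Theta(cb^N)$, the terms with $(\gamma,j)\in\Lambda$ give exactly the prescribed jet at $s_j$. By (4), the sum of the remaining terms is bounded on $V_j$ by $2^{1-N}c_0\|c\|_\infty\|b\|_1$. So the jets of $\Theta(cb^N)$ converge to the prescribed ones as $N\to\infty$. The jets of elements of $\mathcal A_\Gamma$ form a linear subspace of a finite-dimensional space, and such a subspace is closed. Hence the prescribed jets are attained.

Finally, by Lemma 5, $\Gamma s\mapsto\Gamma sa$ is a proper injective self-map of $\Gamma\backslash\overline S$ with image in $\Gamma\backslash S$, and composition with it preserves $\mathcal A_\Gamma$. So $\mathcal A_\Gamma$ separates all points of $\Gamma\backslash\overline S$. ∎

## 7. Proof of Theorem 4

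**Compact Levi factor.** On an irreducible subquotient of the adjoint module $\mathfrak g_{\mathbb C}$, the radical acts by scalars and the Levi factor acts with imaginary eigenvalues. So the eigenvalues of $\operatorname{ad}A$ there have a common real part, which is linear in $A\in\mathfrak g$. This linear function vanishes on the open set $W$. Hence every $\operatorname{ad}A$ has imaginary spectrum.

The universal cover $\widetilde G$ is a semidirect product of a simply connected solvable group and a simply connected compact group. It is therefore a closed real form of $\widetilde G_{\mathbb C}$. Loeb's theorem [Lo] states that, when all spectra are imaginary, $\widetilde G_{\mathbb C}$ carries a $\widetilde G$-invariant strictly plurisubharmonic function that is an exhaustion modulo $\widetilde G$.

The preimage $\widetilde\Gamma\subset\widetilde G$ of $\Gamma$ is cocompact, so $\widetilde\Gamma\backslash\widetilde G_{\mathbb C}$ is Stein. By Lemma 6, so is $\Gamma\backslash S=\widetilde\Gamma\backslash\widetilde G\exp(iW)$.

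**Non-compact Levi factor.** Suppose that $\Gamma\backslash S$ has a continuous plurisubharmonic exhaustion $\phi$. Since $\Gamma\backslash G$ is compact,
$$\Phi(s)=\max_{g\in G}\phi(\Gamma gs)$$
is continuous, plurisubharmonic and left $G$-invariant on $S$.

We use the structure theory of invariant cones ([N2, Ch. VII, in particular Thm. VII.3.8]; see [ABK, §1]). There are a compactly embedded Cartan subalgebra, a Levi factor invariant under it, and a positive system of roots such that $i[\overline{X_\alpha},X_\alpha]\in\overline W$ for every non-compact positive root vector $X_\alpha$. Take such an $X_\alpha\neq 0$ in the complexified Levi factor. Its real and imaginary parts generate a copy of $\mathfrak{su}(1,1)$. By invariance, $\overline W$ contains one of the two closed light cones of this subalgebra.

Choose the isomorphism with $\mathfrak{su}(1,1)$ so that this cone corresponds to
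$$S_0=\{s\in\mathrm{SL}_2(\mathbb C):s(\overline{\mathbb D})\subset\mathbb D\},$$
where $\mathbb D$ is the unit disc. The inclusion of Lie algebras integrates to a homomorphism $\iota$ from the universal cover of $\overline S_0$ to $\overline S$. Fix $a\in S$. The map $x\mapsto\iota(x)a$ is holomorphic from the universal cover of $S_0$ to $S$. So $\Phi(\iota(x)a)$ descends to a continuous plurisubharmonic function $u$ on $S_0$ that is left $\mathrm{SU}(1,1)$-invariant.

Put $d_t=\operatorname{diag}(t^{1/2},t^{-1/2})$ for $0<t<1$. Under $\iota$, a lift of $d_t$ maps to $\mathrm{Exp}(i|\log t|A)$ for a fixed $A\in\overline W\setminus\{0\}$. By the polar decomposition and Lemma 5, the points $\Gamma\,\mathrm{Exp}(i|\log t|A)\,a$ leave every compact set as $t\to0$. Hence
$$u(d_t)\to\infty\qquad(t\to0).\tag{5}$$

We contradict (5) by a convexity argument. Attach to $s\in\mathrm{SL}_2(\mathbb C)$ the pull-back $H_s$ of the Hermitian form $|v_1|^2-|v_2|^2$. This identifies $\mathrm{SU}(1,1)\backslash\mathrm{SL}_2(\mathbb C)$ with the space of Hermitian forms of determinant $-1$. We have $s\in S_0$ if and only if $H_s(z,1)<0$ for all $|z|\le1$. Let
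$$b(\zeta)=\begin{pmatrix}\cosh\zeta&\sinh\zeta\\ \sinh\zeta&\cosh\zeta\end{pmatrix}.$$
For $s=b(i\theta)d_t$ with $\theta$ real, a direct computation gives
$$H_s(z,1)=\cos2\theta\,\bigl(t|z|^2-t^{-1}\bigr)+2\sin2\theta\,\operatorname{Im}z .$$

For $t<\frac14$, define $\theta_t\in(0,\frac\pi4)$ by $\cos2\theta_t=4t$. If $|\theta|\le\theta_t$ and $|z|\le1$, the right-hand side is at most $4(t^2-1)+2<0$. Since $b(\mathbb R)\subset\mathrm{SU}(1,1)$, the function $\zeta\mapsto u(b(\zeta)d_t)$ is defined and subharmonic near the strip $|\operatorname{Im}\zeta|\le\theta_t$, and does not depend on $\operatorname{Re}\zeta$. So it is convex in $\operatorname{Im}\zeta$, and
$$u(d_t)\le\max_\pm u\bigl(b(\pm i\theta_t)d_t\bigr).$$

As $t\to0$, the two forms attached to $b(\pm i\theta_t)d_t$ converge to the forms with $H(z,1)=-4\pm2\operatorname{Im}z$. These have determinant $-1$ and are negative for $|z|\le1$, so they are points of $\mathrm{SU}(1,1)\backslash S_0$. Thus $u(d_t)$ stays bounded above, contradicting (5). ∎

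## References

* [ABK] D. Achab, F. Betten, B. Krötz, *Discrete group actions on Stein domains in complex Lie groups*, Forum Math. 16 (2004), 37–68; arXiv:math/0004025.
* [AST] R. M. Asherova, Yu. F. Smirnov, V. N. Tolstoy, *Description of a class of projection operators for semisimple complex Lie algebras*, Mat. Zametki 26 (1979), 15–25.
* [BaB] W. L. Baily, A. Borel, *Compactification of arithmetic quotients of bounded symmetric domains*, Ann. of Math. 84 (1966), 442–528.
* [BeB] A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981), 15–18.
* [Bo] A. Borel, *Introduction to automorphic forms*, Proc. Sympos. Pure Math. 9 (1966), 199–210.
* [Ca] H. Cartan, *Quotient d'un espace analytique par un groupe d'automorphismes*, in *Algebraic Geometry and Topology*, Princeton, 1957, 90–102.
* [De] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.
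* [DG] F. Docquier, H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.
* [KO] B. Krötz, M. Otto, *Vanishing properties of analytically continued matrix coefficients*, J. Lie Theory 12 (2002), 409–421.
* [Lo] J.-J. Loeb, *Action d'une forme réelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques*, Ann. Inst. Fourier 35, no. 4 (1985), 59–97.
* [Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.
* [Mi] C. Miebach, *Sur les quotients discrets de semi-groupes complexes*, Ann. Fac. Sci. Toulouse Math. 19 (2010), 269–276; arXiv:0804.3556.
* [MM] Y. Matsushima, A. Morimoto, *Sur certains espaces fibrés holomorphes sur une variété de Stein*, Bull. Soc. Math. France 88 (1960), 137–155.
* [N1] K.-H. Neeb, *On the complex and convex geometry of Ol'shanskiĭ semigroups*, Ann. Inst. Fourier 48 (1998), 149–203.
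* [N2] K.-H. Neeb, *Holomorphy and Convexity in Lie Theory*, de Gruyter Exp. Math. 28, 1999.
* [SY] Y.-T. Siu, S.-T. Yau, *Compactification of negatively curved complete Kähler manifolds of finite volume*, Ann. of Math. Stud. 102 (1982), 363–380.
* [To] V. N. Tolstoy, *Fortieth anniversary of extremal projector method for Lie symmetries*, Contemp. Math. 391 (2005); arXiv:math-ph/0412087.
* [Va] V. Vâjâitu, *A cohomological Steinness criterion for holomorphically spreadable complex spaces*, Czechoslovak Math. J. 60 (2010), 655–667.
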